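\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\diver}{\operatorname{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Navier--Stokes--Korteweg equations in the full BD range]{Global weak solutions to
compressible Navier--Stokes--Korteweg equations in the full Bresch--Desjardins range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global weak solutions to the Navier--Stokes--Korteweg equations with linear viscosity and
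capillarity $\kappa\rho^\alpha$ are constructed in the three-dimensional torus for all
$-30/19\le\alpha\le1$, allowing for large data and vacuum. The range known before was
$-1\le\alpha\le0$. The new interval is shown to be exactly the set of exponents for which the
capillary term dissipates the Bresch--Desjardins (BD) entropy. Both results are extended to
power-law viscosities $\nu\rho^\beta$. The existence proof rests on a Galerkin scheme with an exact
entropy identity, a modified entropy for the two endpoints, and a renormalization in which the
truncation levels of velocity and density are coupled.
\end{abstract}

\maketitle

\section{Introduction}

In Korteweg's theory of capillary fluids, the stress depends on first and second derivatives of the
density. If the viscosity vanishes at vacuum, the large-data existence theory relies on an
additional entropy found by Bresch and Desjardins, which is dissipated only for certain capillarity
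laws. In this paper we determine these laws among the powers of the density, and for linear
viscosity we prove that each of them admits global weak solutions.

The density $\rho$ and the velocity $v$ solve
\begin{align}
  &\pa_t\rho+\diver(\rho v)=0\quad\mbox{in }\Omega,\ t>0,\label{1.mass}\\
  &\pa_t(\rho v)+\diver(\rho v\otimes v)+\na\rho^\gamma=\diver\V+\diver\K,\label{1.mom}
\end{align}
with $\rho(0)=\rho^0$ and $(\rho v)(0)=\rho^0v^0$, where $\Omega=\mathbb{T}^3$ and $\gamma>1$. The
viscous stress and the Korteweg stress \cite{DuSe85} belonging to the viscosity
$\mu(\rho)=\nu\rho^\beta$ and the capillarity $\kappa\rho^\alpha$ are
\begin{align}
  \V&=\nu\rho^\beta\big(\mathbb{D}(v)+(\beta-1)\diver v\,\I\big),\qquad
  \mathbb{D}(v)=\tfrac12(\na v+\na v^T),\label{1.V}\\
  \K&=\kappa\bigg(\frac{\Delta\rho^{\alpha+2}}{\alpha+2}
  -\frac{\alpha+1}{2}\rho^\alpha|\na\rho|^2\bigg)\I-\kappa\rho^\alpha\na\rho\otimes\na\rho.
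  \label{1.K}
\end{align}
The main case is $\beta=1$, where $\V=\nu\rho\mathbb{D}(v)$. In general we take $\beta>2/3$, which
is the condition for $\V:\na v$ to control $\rho^\beta|\mathbb{D}(v)|^2$. Throughout, we write
\begin{align*}
  u=\log\rho,\qquad g=|\na u|^2,\qquad \theta=1+\frac{\alpha}{2},\qquad s=\alpha+\beta+1 .
\end{align*}

\subsection{State of the art}

Smooth positive solutions dissipate the energy
\begin{align*}
  E(\rho,v)=\int_\Omega\bigg(\frac{\rho}{2}|v|^2+\frac{\rho^\gamma}{\gamma-1}
  +\frac{\kappa}{2}\rho^\alpha|\na\rho|^2\bigg)dx
\end{align*}
and satisfy the BD identity, which goes back to \cite{BDL03},
\begin{align}\label{1.BD}
  \frac{d}{dt}E\bigg(\rho,v+\frac{\na\mu(\rho)}{\rho}\bigg)
  +\nu\int_\Omega\bigg(\frac{\rho^\beta}{4}|\na v-\na v^T|^2
  +\beta\gamma\rho^{\gamma+\beta-1}g\bigg)dx+\kappa\nu\beta J(\rho)=0,
\end{align}
where
\begin{align*}
  J(\rho)=\int_\Omega\rho^s(\Delta u+\theta g)(\Delta u+\beta g)dx .
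\end{align*}
Germain and LeFloch \cite{GeFl16} proved that in one dimension $J\ge0$ holds if and only if
$2\beta-4\le\alpha\le2\beta-1$; see also \cite[Prop.~2.3]{ABS25}. One-dimensional weak solutions
were constructed by Antonelli, Bresch, and Spirito \cite{ABS25} for $2\beta-3\le\alpha<2\beta-1$,
$\beta>1/2$, and $2\gamma>\beta$. They leave open the range $2\beta-4<\alpha<2\beta-3$ with
$\alpha>-2$, in which capillarity dominates viscosity near vacuum.

In three dimensions and for $\beta=1$, weak solutions are known to exist in the quantum case
$\alpha=-1$ \cite{AnSp17,LaVa18}, after the earlier works \cite{Jue10,VaYu16}, and for constant
capillarity $\alpha=0$ \cite{AnSp22}. The result closest to ours is due to J\"ungel and Philipp
\cite{JuPh26}, who cover all $\alpha\in[-1,0]$. They identify an obstruction to their method for
$\alpha<-1$, and they leave the case $\beta\neq1$ open. For nonlinear viscosities, the
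multidimensional large-data results known to us assume the quantum relation $\alpha=2\beta-3$. This
applies to the weak theory of Bresch, Vasseur, and Yu \cite{BVY22} and to the recent strong
solutions without vacuum of \cite{GHMZ26}, which extend \cite{HMZ26}.

The functional $J$ also occurs in the theory of fourth-order parabolic equations. For $\beta=1$ in
three dimensions, it is coercive if $-30/19<\alpha<1$; see \cite{MMS09}, \cite[Cor.~2.1]{LiXu17},
and, for $\alpha<0$, \cite{JuPh26}. Sufficient conditions for other $\beta$ are given in
\cite{LiXu17}. To our knowledge, the optimality of the lower bound has not been established before.

\subsection{Key ideas}

We discretize the effective velocity $w=v+\na m(\rho)/\rho$, where $m$ is close to $\mu/2$. The
mass equation is then parabolic, and $w$ is precisely the test function that produces a combination
of energy and BD entropy. Galerkin schemes for an effective velocity were used in
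\cite{Jue10,BDZ15,BVY22}. We do not discretize $\na m(\rho)/\rho$ separately, so the entropy
identity holds exactly and no higher-order regularization is needed. We only add a drag force and an
artificial pressure, in the spirit of \cite{VaYu16,BVY22}.

At the endpoints of the range, $J$ is nonnegative but no longer coercive. We restore the missing
estimate by choosing $m'(\rho)=\mu'(\rho)(\frac12+\eps\omega(\log\rho))$ with a monotone function
$\omega$. The additional capillary term is proportional to $\omega'$, and it has the right sign if
$\omega$ decays at that end of the density scale where viscosity dominates capillarity.

To remove the drag, we use the renormalization of the velocity from \cite{LaVa18} and the truncation
of large densities from \cite{AnSp22}. The remainder that obstructs the proof in \cite{JuPh26}
contains the factor $\rho^{(\alpha+1)/2}$. For $\alpha<-1$ we therefore also cut off the densities
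below $1/R$, and we truncate the velocity at a level $M$. For $\beta=1$, the two resulting errors
have the approximate sizes $R^{-(\alpha+1)/2}/M$ and $MR^{-1/2}$. They can be made small
simultaneously because $\alpha>-2$.

\subsection{Main results}

We set $\Omega_T=(0,T)\times\Omega$ and assume that $\rho^0\ge0$ and
\begin{align}\label{1.ic}
  \rho^0\in L^\gamma(\Omega),\qquad (\rho^0)^{\beta-1/2},\ (\rho^0)^\theta\in H^1(\Omega),\qquad
  \sqrt{\rho^0}v^0\in L^2(\Omega).
\end{align}

\begin{definition}[Weak solution]\label{def.weak}
Let $\alpha>-2$. A pair $(\rho,v)$ with $\rho\ge0$ is a weak solution to
\eqref{1.mass}--\eqref{1.mom} on $[0,T]$ if the following conditions hold.

{\rm(i)} We have $\sqrt\rho v\in L^\infty(0,T;L^2(\Omega))$, $\rho\in L^\infty(0,T;L^\gamma(\Omega))$,
$\na\rho^\gamma\in L^1(\Omega_T)$, and
\begin{align*}
  \rho^{\beta-1/2},\ \rho^\theta\in L^\infty(0,T;H^1(\Omega)),\qquad
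  \rho^{(\gamma+\beta-1)/2}\in L^2(0,T;H^1(\Omega)).
\end{align*}

{\rm(ii)} There is a tensor $\G\in L^2(\Omega_T)$ such that, in the sense of distributions,
\begin{align*}
  \rho^{\beta/2}\G=\na(\rho^\beta v)-\frac{2\beta}{2\beta-1}\sqrt\rho v\otimes\na\rho^{\beta-1/2}.
\end{align*}
The stress $\V$ is given by \eqref{1.V} with $\rho^{\beta/2}\G$ in place of $\rho^\beta\na v$. The
distribution $\K$, given by \eqref{1.K} with $\na\rho^\theta/\theta$ in place of
$\rho^{\alpha/2}\na\rho$, belongs to $L^1(\Omega_T)$.

{\rm(iii)} For all $\phi\in C_c^\infty([0,T)\times\Omega)$ and
$\psi\in C_c^\infty([0,T)\times\Omega;\R^3)$,
\begin{align}
  &\int_\Omega\rho^0\phi(0)dx+\int_{\Omega_T}\rho(\pa_t\phi+v\cdot\na\phi)dxdt=0,\label{1.wmass}\\
  &\int_\Omega\rho^0v^0\cdot\psi(0)dx+\int_{\Omega_T}\big(\rho v\cdot\pa_t\psi
  +(\rho v\otimes v-\V-\K):\na\psi-\na\rho^\gamma\cdot\psi\big)dxdt=0.\label{1.wmom}
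\end{align}
\end{definition}

The lower end of the range is
\begin{align*}
  \alpha_*(\beta)=\begin{cases}
  -\frac{5}{19}\big(4-\beta+\sqrt{30\beta-18\beta^2-3}\big)&\mbox{if }2/3<\beta<13/9,\\
  2\beta-4&\mbox{if }\beta\ge13/9,
  \end{cases}
  \qquad\mbox{so }\alpha_*(1)=-\frac{30}{19}.
\end{align*}

\begin{theorem}[Global existence]\label{thm.ex}
Let $\gamma>1$, $\nu,\kappa,T>0$, and let \eqref{1.ic} hold. Suppose that
\begin{align*}
  \beta=1,\qquad -\frac{30}{19}\le\alpha\le1,
\end{align*}
or, more generally, that
\begin{align}\label{1.range}
  \frac23<\beta\le2,\qquad\alpha_*(\beta)\le\alpha\le2\beta-1,\qquad\alpha>3\beta-5.
\end{align}
Then \eqref{1.mass}--\eqref{1.mom} has a weak solution on $[0,T]$. If
$\alpha_*(\beta)<\alpha<2\beta-1$, it also satisfies
\begin{align}\label{1.extra}
  \rho^{s/2}\in L^2(0,T;H^2(\Omega)),\qquad\rho^{s/4}\in L^4(0,T;W^{1,4}(\Omega)).
\end{align}
\end{theorem}

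For $\beta=1$, the hypotheses \eqref{1.ic} are those of \cite{JuPh26}. Moreover $s/2=\theta$ in
this case, so for $-30/19<\alpha<1$ our solutions have all the regularity required there. The last
condition in \eqref{1.range} follows from the second one if $\beta\le1.18$. The next theorem
explains the range.

\begin{theorem}[Sharp range of dissipation]\label{thm.ineq}
Let $\beta>2/3$ and $s\ge0$. Then $J(\rho)\ge0$ for all smooth positive $\rho$ on $\mathbb{T}^3$ if
and only if $\alpha_*(\beta)\le\alpha\le2\beta-1$. There is a constant $c>0$ such that
\begin{align}\label{1.coer}
  J(\rho)\ge c\int_\Omega\rho^s\big(|\na^2u|^2+|\na u|^4\big)dx
\end{align}
for all such $\rho$ if and only if $\alpha_*(\beta)<\alpha<2\beta-1$.
\end{theorem}

If $\beta=1$ and $s<0$, the inequality $J\ge0$ already fails for functions of one variable
\cite{GeFl16}. Hence, for linear viscosity, weak solutions exist for \emph{every} real $\alpha$ for
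which the BD entropy is dissipated. We make no claim about existence for other $\alpha$; see
Remark~\ref{rem.open}.

\subsection{Organization of the paper}

Section~\ref{sec.prep} contains the proof of Theorem~\ref{thm.ineq} and its substitute at the
endpoints. Solutions to a regularized system, depending on a parameter $\sigma>0$, are built in
Section~\ref{sec.constr} and renormalized in Section~\ref{sec.ren}. We let $\sigma\to0$ in
Section~\ref{sec.sigma} and remove the truncations in Section~\ref{sec.weak}.
Section~\ref{sec.rem} collects consequences and open cases.

\section{Preparations}\label{sec.prep}

\subsection{Definitions}

Our conventions are $(\na v)_{ij}=\pa_jv_i$ and $(\diver A)_i=\sum_j\pa_jA_{ij}$. We fix a smooth
function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. In terms
of $u$, the Korteweg stress reads
\begin{align}\label{2.K}
  \K=\kappa\rho^{\alpha+2}\Big(\big(\Delta u+\tfrac{\alpha+3}{2}g\big)\I-\na u\otimes\na u\Big),
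  \qquad\diver\K=\kappa\rho\na\big(\rho^{\alpha+1}(\Delta u+\theta g)\big).
\end{align}

\begin{definition}[Regular pair]\label{def.reg}
Measurable functions $\rho\ge0$ and $v$ on $\Omega_T$ form a regular pair if, for every
$\zeta\in C_c^\infty(0,\infty)$, we have $\zeta(\rho)\in L^2(0,T;H^2(\Omega))$,
$\zeta(\rho)v\in L^1(0,T;W^{1,1}(\Omega))$, and
\begin{align}\label{2.ren}
  \pa_t\zeta(\rho)+v\cdot\na\zeta(\rho)+\rho\zeta'(\rho)\diver v=0
  \quad\mbox{in }\mathcal D'(\Omega_T),
\end{align}
where the last two terms are integrable.
\end{definition}

Two Sobolev functions have the same derivatives a.e.\ on the set where they agree. The first two
conditions therefore define $\na u$, $\na^2u$, and $\na v$ a.e.\ on $\{\rho>0\}$, consistently with
the chain and product rules. On $\{\rho=0\}$, we set $v$ and all expressions containing these
derivatives equal to zero. For a regular pair, $\Sigma=\V+\K$ is defined pointwise by \eqref{1.V}
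and the first formula in \eqref{2.K}.

\subsection{An auxiliary inequality}

Let $\rho$ be smooth and positive. For $\tau\in\R$, we decompose
\begin{align*}
  \na^2u=Z+\tau\na u\otimes\na u+\frac{\ell}{3}\I,\qquad\ell=\Delta u-\tau g,\qquad
  z=\na u\cdot Z\na u,
\end{align*}
so that $Z$ is trace-free. We use the two integrations by parts of the method of
\cite{JuMa06,JuMa08}, with a general weight $A=A(u)$. Integrating the divergences of $Ag\na u$ and
$A(\na^2u-\Delta u\,\I)\na u$ gives
\begin{align}
  \frac53\int_\Omega A\ell g\,dx&=-\int_\Omega\big((A'+3\tau A)g^2+2Az\big)dx,\label{2.I1}\\
  \int_\Omega A\ell^2dx&=\int_\Omega\Big(\frac32A|Z|^2
  +(A'+2\tau A)\Big(\frac32z-\ell g\Big)\Big)dx.\label{2.I2}
\end{align}
If $A>0$ and $|A'|\le CA$, then \eqref{2.I2} and Young's inequality show that
\begin{align}\label{2.hess}
  \int_\Omega A|\na^2u|^2dx\le C\int_\Omega Ag^2dx
  +C\min\bigg\{\int_\Omega A\ell^2dx,\int_\Omega A|Z|^2dx\bigg\}.
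\end{align}
For a smooth function $\omega=\omega(u)$, we set
\begin{align*}
  J_\omega=\int_\Omega\rho^s(\Delta u+\theta g)\big(\omega(\Delta u+\beta g)+\omega'g\big)dx,
\end{align*}
so that $J_1=J$. Insert $\Delta u=\ell+\tau g$ and take $A=\rho^s\omega$. We eliminate $A\ell^2$ by
\eqref{2.I2}. This cancels the term $\rho^s\omega'\ell g$ and leaves $A\ell g$ with the coefficient
$\theta+\beta-s=-\alpha/2$. Eliminating $A\ell g$ by \eqref{2.I1}, we obtain
\begin{align}\label{2.main}
  J_\omega=\int_\Omega\rho^s\bigg\{\omega\Big(\frac32|Z|^2+\frac32Q'(\tau)z+Q(\tau)g^2\Big)
  +\omega'\Big(\frac32z+\Big(\tau+\theta+\frac{3\alpha}{10}\Big)g^2\Big)\bigg\}dx,
\end{align}
where
\begin{align*}
  Q(\tau)=(\tau+\theta)(\tau+\beta)+\frac{3\alpha}{10}(s+3\tau).
\end{align*}

\begin{proof}[Proof of Theorem \ref{thm.ineq}]
Let $G=\int_\Omega\rho^sg^2dx$ and $q_*=\min_{\tau\ge-s/3}Q(\tau)$. Note that
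\begin{align*}
  q_1(\alpha):=Q(-s/3)=\Big(\beta-\frac s3\Big)\Big(\theta-\frac s3\Big)
  =\frac{(2\beta-1-\alpha)(\alpha+4-2\beta)}{18}.
\end{align*}

{\em Step 1: $J\ge q_*G$ if $2\beta-4\le\alpha\le2\beta-1$.} Let $G>0$. The integral
$\int_\Omega\rho^sz\,dx$ is affine in $\tau$ with slope $-2G/3$, and we choose $\tau$ such that it
vanishes. If $\tau\ge-s/3$, the claim follows from \eqref{2.main}. If $\tau<-s/3$, we set
$\lambda=(4\tau+3s)/5$, so that $\lambda<s/3\le\min\{\beta,\theta\}$. By \eqref{2.I1},
$\int_\Omega\rho^s(\Delta u+\lambda g)g\,dx=0$. Consequently,
\begin{align*}
  J=\int_\Omega\rho^s(\Delta u+\lambda g)^2dx+(\beta-\lambda)(\theta-\lambda)G\ge q_1G\ge q_*G.
\end{align*}

{\em Step 2: $\inf J/G\le q_*$.} Let $\tau>-s/3$ and $\tau\neq0$. With $r=|x|$, the function
\begin{align*}
  u=-\tau^{-1}\log(1+\tau r^2)
\end{align*}
satisfies $\na^2u-\tau\na u\otimes\na u=-2(1+\tau r^2)^{-1}\I$, that is, $Z=0$. We modify it to be
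constant outside a ball. If $\tau>0$, we multiply its radial derivative by $\chi(r/R)$. On the shell
$R<r<2R$, this changes $u$ by a bounded amount, and $|\na^2u|+g\le CR^{-2}$. Thus
$\int\rho^s|Z|^2dx\le CR^{-2s/\tau-1}$. If $\tau<0$, we multiply the radial derivative by
$1-\chi(R(r_0-r))$, where $r_0=|\tau|^{-1/2}$, and continue $u$ as a constant for $r\ge r_0$. The
transition shell has width $1/R$, and on it $\rho^s\le CR^{-s/|\tau|}$ and $|\na^2u|+g\le CR^2$.
Thus $\int\rho^s|Z|^2dx\le CR^{3-s/|\tau|}$.

In both cases $\int\rho^s|Z|^2dx\to0$ as $R\to\infty$, while $G$ stays away from zero. A dilation
places the ball inside the torus and multiplies all these integrals by the same factor. Since
$|z|\le|Z|g$, identity \eqref{2.main} gives $J/G\to Q(\tau)$. The claim follows from the continuity
of $Q$.

{\em Step 3: the sign of $q_*$.} The minimum of $Q$ on $\R$ is attained at $\tau_0=-s/2-\alpha/5$
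and equals
\begin{align*}
  q_0(\alpha)=-\frac{1}{100}\big(19\alpha^2+10(4-\beta)\alpha+25(\beta-1)^2\big).
\end{align*}
We have $\tau_0\ge-s/3$ if and only if $\alpha\le\alpha_1:=-5(\beta+1)/11$. Hence $q_*=q_0\le q_1$
for $\alpha\le\alpha_1$, and $q_*=q_1$ for $\alpha\ge\alpha_1$. If $\beta\ge13/9$, then
$\alpha_1\le2\beta-4$, and $q_*$ has the sign of $q_1$. If $\beta<13/9$, then
$2\beta-4<\alpha_1<2\beta-1$, so $q_0(\alpha_1)=q_1(\alpha_1)>0$. Then $\alpha_1$ lies between the
roots of $q_0$. The smaller root is $\alpha_*$, and $q_1(\alpha_*)\ge q_0(\alpha_*)=0$ shows that
$\alpha_*\ge2\beta-4$. In both cases, $q_*$ is positive on $(\alpha_*,2\beta-1)$, zero at the
endpoints, and negative elsewhere.

The theorem now follows from Steps 1 and 2. For the Hessian in \eqref{1.coer}, we use
$\int_\Omega\rho^s(\Delta u)^2dx\le2J+CG$ and \eqref{2.hess} with $\tau=0$.
\end{proof}

We also need the inequalities
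\begin{align}\label{2.pos}
  -\beta-1<\alpha_*(\beta)<2\beta-3 .
\end{align}
They are clear for $\beta\ge13/9$. For $\beta<13/9$, the first one follows from $-\beta-1<\alpha_1$
and $q_0(-\beta-1)=-(3\beta-2)(9\beta-1)/50<0$. The second one follows from
$\alpha_1\le2\beta-3$ if $\beta\ge28/27$, and from $q_0(2\beta-3)=(3\beta-2)(38-27\beta)/100>0$
otherwise.

\subsection{The endpoints}

From now on we assume \eqref{1.range}. By \eqref{2.pos}, we have $s>0$. Also $\alpha>-2$, which
follows from $s>0$ if $\beta\le1$ and from $\alpha>3\beta-5$ if $\beta\ge1$. We introduce
\begin{align*}
  a=\frac{2\beta-3-\alpha}{2}\ge-1,\qquad e_1=\alpha+5-3\beta,\qquad e_2=\alpha+3-\beta .
\end{align*}
The factor $\rho^{-a}$ measures the strength of capillarity relative to viscosity. We have $e_1>0$
and $e_2=e_1+2\beta-2=s+2-2\beta>0$. Moreover, $e_1=s+4-4\beta$ and $e_2$ are smaller than $s+4/3$
and not larger than $4$. We can thus fix $\delta\in(0,1]$ so small that
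\begin{align}\label{2.delta}
  s_0:=\min\{s+2a\delta,4\}>0,\qquad
  0<e_i-6|a|\delta\le e_i+6|a|\delta<s_0+\tfrac43\quad(i=1,2).
\end{align}
We set
\begin{align*}
  W=W(\rho)=\max\{1,\rho^{-a(1+\delta)}\},\qquad
  \Xi^2=\rho^\beta|\na v|^2+\rho^{s-2a}W^{-2}\big(|\na^2u|^2+g^2\big).
\end{align*}
Since $\alpha+2=(\beta+s)/2-a$, it holds that
\begin{align}\label{2.Sigma}
  |\Sigma|+\rho^\beta|\na v|+\rho^{\alpha+2}(|\na^2u|+g)\le C\rho^{\beta/2}W\,\Xi .
\end{align}
Finally, let $\omega=0$ if $\alpha_*<\alpha<2\beta-1$, and let
\begin{align*}
  \omega(u)=(1+e^{2a\delta u})^{-1/\delta}\quad\mbox{if }\alpha=\alpha_*\mbox{ or }\alpha=2\beta-1 .
\end{align*}
In either case,
\begin{align}\label{2.omega}
  0\le\omega\le1,\qquad|\omega'|\le C\omega\le C\rho^{-2a}W^{-1}.
\end{align}

\begin{lemma}\label{lem.end}
There are $c,\eps_0>0$ such that, for $0<\eps\le\eps_0$ and all smooth positive $\rho$,
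\begin{align*}
  \frac12J+\eps J_\omega\ge c\,\eps\int_\Omega\rho^{s-2a}W^{-2}\big(|\na^2u|^2+g^2\big)dx .
\end{align*}
\end{lemma}

\begin{proof}
In the open range, this follows from \eqref{1.coer} and $W\ge\rho^{-a}$. At each endpoint, we show
that, for a suitable $\tau$ and an arbitrary weight $\omega$,
\begin{align}\label{2.Y}
  J_\omega=\int_\Omega\rho^s\big(\omega Y+\omega'(c_*g^2+Y_1)\big)dx,
\end{align}
where $Y\ge c|Z|^2$, $|Y_1|\le Cg\sqrt Y$, and $ac_*<0$.

Let $\alpha=\alpha_*$. Then $\beta<13/9$, because $\alpha>3\beta-5$. We take $\tau=\tau_0$, so that
$Q(\tau)=Q'(\tau)=0$. Identity \eqref{2.main} becomes \eqref{2.Y} with $Y=\frac32|Z|^2$,
$Y_1=\frac32z$, and $c_*=(\alpha+5-5\beta)/10$. By \eqref{2.pos} and $\beta>2/3$, we have $a>0$ and
$c_*<0$.

Let $\alpha=2\beta-1$, so that $a=-1$ and $s=3\beta$. We take $\tau=-\beta$ and write
$A=\rho^s\omega$ and $B=\rho^s\omega'$. Then
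$J_\omega=\int_\Omega(A\ell+Bg)(\ell+g/2)dx$. Eliminating $\int_\Omega Az\,dx$ from \eqref{2.I1}
and \eqref{2.I2} yields
\begin{align*}
  \frac{9\beta}{4}\int_\Omega A\ell g\,dx=\int_\Omega\bigg\{A\Big(\frac32|Z|^2-\ell^2\Big)
  +B\Big(\frac32z-\ell g-\frac{3\beta}{4}g^2\Big)\bigg\}dx .
\end{align*}
This gives \eqref{2.Y} with $c_*=1/3$ and
\begin{align*}
  Y=\Big(1-\frac{2}{9\beta}\Big)\ell^2+\frac{|Z|^2}{3\beta},\qquad
  Y_1=\Big(1-\frac{2}{9\beta}\Big)\ell g+\frac{z}{3\beta}.
\end{align*}

In both cases, the weight $1$ gives $J=\int_\Omega\rho^sY\,dx$. Our weight satisfies
$\omega'=-2a\omega\rho^{2a\delta}/(1+\rho^{2a\delta})$. Hence $c_*\omega'>0$ and
$|\omega''|\le C|\omega'|\le C$, and $|\omega'|$ is comparable to
$\min\{\rho^{2a\delta},\rho^{-2a}\}=\rho^{-2a}W^{-2}$. By \eqref{2.Y} and Young's inequality,
\begin{align*}
  \int_\Omega\rho^s|\omega'|\big(g^2+|Z|^2\big)dx\le C(J_\omega+C_1J)
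\end{align*}
for some $C_1>0$. We apply \eqref{2.hess} with $A=\rho^s|\omega'|$ and choose $\eps_0=1/(2C_1)$.
\end{proof}

\section{Construction of solutions with $\sigma>0$}\label{sec.constr}

\subsection{The approximate system}

Let $0<\eps\le\min\{\eps_0,1/6\}$. It is fixed in Lemma~\ref{lem.ent} and does not tend to zero. For
$0<\sigma\le1$, we set
\begin{align*}
  m(\rho)=\int_0^\rho\mu'(r)\Big(\frac12+\eps\omega(\log r)\Big)dr,\qquad
  p_\sigma(\rho)=\rho^\gamma+\sigma(\rho+\rho^{12}).
\end{align*}
The potential of $p_\sigma$ is
$h_\sigma=\rho^\gamma/(\gamma-1)+\sigma(\rho\log\rho-\rho+1+\rho^{12}/11)\ge0$. For a function
$b=b(\rho)$, let $\B_b=b\na v^T+(\rho b'-b)\diver v\,\I$. The mass equation implies
$\pa_tb+\diver(bv)+(\rho b'-b)\diver v=0$, and the gradient of this equation is
\begin{align}\label{3.b}
  \pa_t\na b(\rho)+\diver\big(\na b(\rho)\otimes v+\B_b\big)=0 .
\end{align}

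We first regularize the data. Truncate $\rho^0$ to the interval $[1/j,j]$. The result lies in
$H^1(\Omega)$, and the truncation does not increase
$\int_\Omega(\rho^{2\beta-3}+\rho^\alpha)|\na\rho|^2dx$. After a sufficiently fine mollification, we
obtain smooth positive functions $\rho^0_j\to\rho^0$ in $L^\gamma(\Omega)$ for which this integral
stays bounded. Next, choose trigonometric polynomials $w_j^0$ such that
$v_j^0=w_j^0-\na m(\rho_j^0)/\rho_j^0$ satisfies $(\rho_j^0)^{1/2}v_j^0\to\sqrt{\rho^0}v^0$ in
$L^2(\Omega)$. Finally, let $\sigma=\sigma_j\to0$ so fast that
$\int_\Omega h_{\sigma_j}(\rho_j^0)dx$ stays bounded.

Let $X_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$, where $n$
is so large that $w_j^0\in X_n$. We look for $\rho>0$ and $w\in C^1([0,T];X_n)$ with initial values
$(\rho_j^0,w_j^0)$ such that
\begin{align}
  \pa_t\rho+\diver(\rho w)&=\Delta m(\rho),\label{3.mass}\\
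  \frac{d}{dt}\int_\Omega\rho w\cdot\psi\,dx&=\int_\Omega(\F:\na\psi-f\cdot\psi)dx
  \quad\mbox{for all }\psi\in X_n,\label{3.w}
\end{align}
where
\begin{align*}
  v=w-\frac{\na m(\rho)}{\rho},\qquad\F=\rho w\otimes v+p_\sigma\I-\Sigma+\B_m,\qquad
  f=\sigma|w|^2w .
\end{align*}
Equation \eqref{3.mass} is the mass equation \eqref{1.mass} for $v$. Subtracting \eqref{3.b} with
$b=m$, we see that \eqref{3.w} is equivalent to
\begin{align}\label{3.v}
  \frac{d}{dt}\int_\Omega\rho v\cdot\psi\,dx
  =\int_\Omega\big((\rho v\otimes v+p_\sigma\I-\Sigma):\na\psi-f\cdot\psi\big)dx
  \quad\mbox{for all }\psi\in X_n .
\end{align}

Local solutions are obtained in the usual way. For given $w\in C([0,T];X_n)$, the maximum principle
for \eqref{3.mass} gives
\begin{align}\label{3.mp}
  e^{-D(t)}\min\rho_j^0\le\rho(t,x)\le e^{D(t)}\max\rho_j^0,\qquad
  D(t)=\int_0^t\|\diver w\|_{L^\infty(\Omega)}dt'.
\end{align}
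As $m'>0$, the equation is uniformly parabolic on this range. The classical theory \cite{LSU68}
(H\"older estimates, $L^p$ estimates for $m(\rho)$, and differentiation in $x$) provides a unique
solution. For every $k$, it is bounded in $W^{1,\infty}(0,T;C^k(\Omega))$ in terms of the norm of
$w$. By compactness and uniqueness, $w\mapsto\rho$ is continuous with values in
$C([0,T];C^2(\Omega))$. Integrating \eqref{3.w} in time and inverting the positive definite form
$(w,\psi)\mapsto\int_\Omega\rho w\cdot\psi\,dx$ on $X_n$, we get a continuous map on
$C([0,T_n];X_n)$. It sends bounded sets to uniformly Lipschitz functions of time, and it preserves
a ball around $w_j^0$ if $T_n$ is small. Schauder's theorem yields a solution on $[0,T_n]$. It is
$C^1$ in time and smooth in space.

\subsection{Entropy inequality}

In the following, $C$ does not depend on $n$ and $j$.

\begin{lemma}\label{lem.ent}
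If $\eps$ is small enough, depending only on $\alpha,\beta,\nu,\kappa$, the solution to
\eqref{3.mass}--\eqref{3.w} exists on $[0,T]$ and satisfies
\begin{align}
  \esssup_{0<t<T}\int_\Omega\big(\rho|v|^2+\rho^\gamma+(\rho^{2\beta-1}+\rho^{\alpha+2})g\big)dx
  +\int_{\Omega_T}\big(\Xi^2+\rho^{\gamma+\beta-1}g\big)dxdt&\le C,\label{3.B1}\\
  \sigma\esssup_{0<t<T}\int_\Omega\rho^{12}dx
  +\sigma\int_{\Omega_T}\big(|w|^4+(\rho^\beta+\rho^{11+\beta})g\big)dxdt&\le C.\label{3.Bs}
\end{align}
If $\alpha_*<\alpha<2\beta-1$, then also $\int_{\Omega_T}\rho^s(|\na^2u|^2+g^2)dxdt\le C$.
\end{lemma}

\begin{proof}
Let $y_0=\na\mu(\rho)/\rho$ and $y=\na m(\rho)/\rho=(\frac12+\eps\omega)y_0$, and define
\begin{align*}
  E_m=\int_\Omega\Big(\frac\rho2|v|^2+\rho v\cdot y+\frac\rho4|y_0|^2+h_\sigma
  +\frac\kappa2\rho^\alpha|\na\rho|^2\Big)dx .
\end{align*}
Since $|y|\le\frac23|y_0|$, the sum of the first three terms is comparable to
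$\rho(|v|^2+|y_0|^2)$. The initial value of $E_m$ is bounded uniformly in $j$.

With $D_t=\pa_t+v\cdot\na$, equation \eqref{3.b} reads $\rho D_ty=-\diver\B_m$ and
$\rho D_ty_0=-\diver\B_\mu$. As $\na y_0$ is symmetric, $\B_\mu:\na y_0=\V:\na y_0$. Therefore,
\begin{align*}
  \frac{d}{dt}\int_\Omega\rho\Big(\frac{|v|^2}{2}+v\cdot y+\frac{|y_0|^2}{4}\Big)dx
  =\int_\Omega\Big(\rho D_tv\cdot w+\B_m:\na v+\frac12\V:\na y_0\Big)dx .
\end{align*}
Since $w(t)\in X_n$, equation \eqref{3.v} gives
\begin{align*}
  \int_\Omega\rho D_tv\cdot w\,dx=\int_\Omega\big(-\V:\na(v+y)
  +(\diver\K-\na p_\sigma)\cdot(v+y)-\sigma|w|^4\big)dx .
\end{align*}
By \eqref{2.K} and the mass equation,
\begin{align*}
  \int_\Omega(\diver\K-\na p_\sigma)\cdot v\,dx
  &=-\frac{d}{dt}\int_\Omega\Big(h_\sigma+\frac\kappa2\rho^\alpha|\na\rho|^2\Big)dx,\\
  \int_\Omega\diver\K\cdot y\,dx&=-\kappa\int_\Omega\rho^{\alpha+1}(\Delta u+\theta g)\Delta m(\rho)dx
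  =-\kappa\nu\beta\Big(\frac12J+\eps J_\omega\Big).
\end{align*}
We arrive at the identity
\begin{align*}
  \frac{dE_m}{dt}+\int_\Omega\big((\V-\B_m):\na v+\rho p_\sigma'm'g+\sigma|w|^4\big)dx
  +\kappa\nu\beta\Big(\frac12J+\eps J_\omega\Big)=-\eps\int_\Omega\V:\na(\omega y_0)dx .
\end{align*}
Because $0\le\omega\le1$, we have $|\B_m-\frac12\B_\mu|\le C\eps\rho^\beta|\na v|$, and
\begin{align*}
  \Big(\V-\frac12\B_\mu\Big):\na v=\frac\mu2\big(|\na v|^2+(\beta-1)(\diver v)^2\big)
  \ge\frac\mu2\min\{1,3\beta-2\}|\na v|^2 .
\end{align*}
Furthermore, \eqref{2.omega} and $2\beta-1-2a=(\beta+s)/2-a$ imply that
\begin{align*}
  |\V:\na(\omega y_0)|\le C\rho^{\beta/2}|\na v|\cdot\rho^{s/2-a}W^{-1}(|\na^2u|+g).
\end{align*}
By Young's inequality, the right-hand side of the identity is at most $\kappa\nu\beta/2$ times the
lower bound in Lemma~\ref{lem.end}, plus $C\eps\int_\Omega\rho^\beta|\na v|^2dx$, with $C$
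independent of $\eps$. For small $\eps$, these terms are absorbed, and the estimates follow on the
interval of existence. The last assertion follows from \eqref{1.coer}, since $\omega=0$ in the open
range.

For fixed $n$ and $\sigma$, estimate \eqref{3.Bs} bounds $D(t)$. Then \eqref{3.mp} bounds $\rho$
from above and below, and \eqref{3.B1} bounds $w(t)$ in $X_n$. Hence the solution extends to
$[0,T]$.
\end{proof}

\subsection{Further estimates}

For $R\ge1$, let
\begin{align*}
  S_R=\begin{cases}\{\rho>R\}&\mbox{if }a\le0,\\
  \{\rho>R\}\cup\{0<\rho<1/R\}&\mbox{if }a>0.\end{cases}
\end{align*}

\begin{lemma}\label{lem.int}
There are $r>2$, $q>1$, and $\eta>0$ such that, with $r_1=5\gamma/3+\beta-1$,
\begin{align}\label{3.B2}
  \int_{\Omega_T}\big(\rho^{r_1}+(\rho^{\beta/2}W)^r\big)dxdt\le C,\qquad
  \int_{S_R}W^2\big(\rho^{2-\beta}+\rho^\beta g\big)dxdt\le CR^{-2\eta}
\end{align}
for all $R\ge1$. Moreover, for $\psi\in X_n$,
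\begin{align}\label{3.B3}
  \bigg\|\frac{d}{dt}\int_\Omega\rho v\cdot\psi\,dx\bigg\|_{L^q(0,T)}
  \le C\|\psi\|_{W^{1,\infty}(\Omega)} .
\end{align}
\end{lemma}

\begin{proof}
We use the parabolic Gagliardo--Nirenberg inequality \cite[Chap.~I, Sec.~3]{DiB93}: if $F$ is
bounded in $L^\infty(0,T;L^k(\Omega))$, $k\ge1$, and $\na F$ is bounded in $L^p(\Omega_T)$, $p>1$,
then $F$ is bounded in $L^{p(1+k/3)}(\Omega_T)$. For $F=\rho^{(\gamma+\beta-1)/2}$, $p=2$, and
$k=2\gamma/(\gamma+\beta-1)$, it bounds the integral of $\rho^{r_1}$. Since $\beta>2/3$ and
$\gamma>1$,
\begin{align}\label{3.r1}
  r_1>\max\{\beta,\ 2-\beta,\ \gamma+1-\beta,\ 4\gamma/3\}.
\end{align}
If $a\ge0$, then $W=1$ on $\{\rho\ge1\}$. On this set, \eqref{3.B2} follows from \eqref{3.r1},
Chebyshev's inequality, and the bound $\rho^\beta g\le R^{1-\gamma}\rho^{\gamma+\beta-1}g$ for
$\rho>R$. If $a\le0$, the set $\{\rho\le1\}$ causes no difficulty, as $W=1$ there and it does not
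meet $S_R$.

It remains to consider $\{W>1\}$. On this set,
\begin{align*}
  W^2\rho^{2-\beta}=\rho^{e_1-2a\delta},\qquad W^2\rho^\beta=\rho^{e_2-2a\delta},\qquad
  W^2\rho^\beta g=\rho^{(e_1-6a\delta)/2}\rho^{(s+2a\delta)/2}g,
\end{align*}
and $\rho^{s+2a\delta}g^2\le\Xi^2$. If $a>0$, then $\{W>1\}=\{0<\rho<1\}$. The three exponents
$e_1-2a\delta$, $e_2-2a\delta$, and $e_1-6a\delta$ are positive by \eqref{2.delta}, and \eqref{3.B2}
follows from the Cauchy--Schwarz inequality. If $a<0$, then $\{W>1\}=\{\rho>1\}$. We apply the
Gagliardo--Nirenberg inequality to $F=\max\{\rho,1\}^{s_0/4}$ with $p=4$ and $k=4/s_0$. It bounds
$\rho$ in $L^{s_0+4/3}(\Omega_T)$. The three exponents are smaller than $s_0+4/3$, so \eqref{3.B2}
follows from the Cauchy--Schwarz and Chebyshev inequalities.

By \eqref{2.Sigma} and \eqref{3.B2}, $\Sigma$ is bounded in $L^q(\Omega_T)$ for some
$q\in(1,4/3]$. The terms $\rho v\otimes v$ and $p_\sigma$ are bounded in
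$L^\infty(0,T;L^1(\Omega))$, and \eqref{3.Bs} gives
\begin{align}\label{3.f}
  \|f\|_{L^{4/3}(\Omega_T)}\le C\sigma^{1/4}.
\end{align}
Thus \eqref{3.B3} follows from \eqref{3.v}.
\end{proof}

\subsection{Limit $n\to\infty$}

The next lemma serves for both limits, $n\to\infty$ and $\sigma\to0$.

\begin{lemma}\label{lem.comp}
Let $(\rho_k,v_k)$ be regular pairs satisfying \eqref{1.wmass}, \eqref{3.B1}, and \eqref{3.B2} with
uniform constants. Assume that, for each trigonometric polynomial $\psi$ and all large $k$, the
function $t\mapsto\int_\Omega\rho_kv_k\cdot\psi\,dx$ satisfies \eqref{3.B3} and has the initial
value $\int_\Omega\rho_k^0v_k^0\cdot\psi\,dx$. Let the data $(\rho_k^0,\rho_k^0v_k^0)$ converge in
$L^1(\Omega)$. Then there is a regular pair $(\rho,v)$ with the same properties, for the limiting
data, such that along a subsequence
\begin{align}
  &(\rho_k,\rho_kv_k)\to(\rho,\rho v)\quad\mbox{in }L^1(\Omega_T)\mbox{ and a.e.},\label{3.c1}\\
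  &(v_k,\na u_k)\to(v,\na u)\quad\mbox{a.e.\ on }\{\rho>0\},\label{3.c2}\\
  &\zeta(\rho_k)(\na v_k,\na^2u_k)\rightharpoonup\zeta(\rho)(\na v,\na^2u)
  \quad\mbox{weakly in }L^2(\Omega_T)\mbox{ for all }\zeta\in C_c^\infty(0,\infty).\label{3.c3}
\end{align}
\end{lemma}

\begin{proof}
Let $U_k=(\rho_k,\rho_kv_k)$, and let $\zeta\in C_c^\infty(0,\infty)$ take values in $[0,1]$ and
equal one on $[1/L,L]$. By \eqref{3.B1}, $\zeta(\rho_k)U_k$ is bounded in
$L^1(0,T;W^{1,1}(\Omega))$, and
\begin{align*}
  \|(1-\zeta(\rho_k))U_k\|_{L^1(\Omega_T)}\le C(L^{-1}+L^{1-\gamma})^{1/2}.
\end{align*}
Hence the spatial Fej\'er means of $U_k$ approximate $U_k$ in $L^1(\Omega_T)$, uniformly in $k$.
Each Fourier coefficient of $U_k$ is bounded and equicontinuous in time, by \eqref{1.wmass} and
\eqref{3.B3}. So a subsequence of $(U_k)$ converges in $L^1(\Omega_T)$ and a.e. The limit of
$\rho_kv_k$ vanishes on $\{\rho=0\}$, because $\sqrt{\rho_k}v_k$ is bounded in $L^2(\Omega_T)$. This
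defines $v$ and proves \eqref{3.c1} and the first part of \eqref{3.c2}.

For each $\zeta\in C_c^\infty(0,\infty)$, the sequence $\zeta(\rho_k)$ is bounded in
$L^2(0,T;H^2(\Omega))$ and converges in $L^2(\Omega_T)$. By interpolation, it converges in
$L^2(0,T;H^1(\Omega))$. A diagonal argument completes the proof of \eqref{3.c2}. Now write
\begin{align*}
  \zeta(\rho_k)\na v_k&=\na(\zeta(\rho_k)v_k)-v_k\otimes\na\zeta(\rho_k),\\
  \zeta(\rho_k)\na^2u_k&=\na(\zeta(\rho_k)\na u_k)-\na u_k\otimes\na\zeta(\rho_k).
\end{align*}
The left-hand sides are bounded in $L^2(\Omega_T)$. The four products on the right converge a.e.\
and are bounded in $L^{4/3}(\Omega_T)$, so they converge in $L^1(\Omega_T)$. This proves
\eqref{3.c3} and the regularity in Definition~\ref{def.reg}, and it allows us to pass to the limit in
\eqref{2.ren} and \eqref{1.wmass}. The bounds \eqref{3.B1}--\eqref{3.B3} are preserved by Fatou's
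lemma and weak lower semicontinuity. For $\Xi$, we first insert a cutoff $\zeta(\rho_k)$ and then
let $\zeta$ increase to one.
\end{proof}

Fix $j$ and apply the lemma to the Galerkin solutions $(\rho_n,v_n)$. By Fatou's lemma, the limit
$(\rho,v)$ also satisfies \eqref{3.Bs}, where $w=v+\na m(\rho)/\rho$ on $\{\rho>0\}$ and $w=0$
elsewhere.

We claim that $\F_n$ is bounded in $L^{4/3}(\Omega_T)$, with a constant depending on $\sigma$.
Indeed, \eqref{3.Bs} bounds $w_n$ in $L^4(\Omega_T)$, and it bounds $\rho_nw_n$ and
$\na m(\rho_n)$ in $L^2(\Omega_T)$. This controls $\rho_nw_n\otimes v_n=w_n\otimes\rho_nv_n$. Next,
$(\rho^{\beta/2}W)^4\le C(1+\rho^{12})$, so \eqref{2.Sigma} controls $\Sigma$ and $\B_m$. Finally,
the Gagliardo--Nirenberg inequality for $\rho_n^{(11+\beta)/2}$ bounds $\rho_n$ in
$L^{19+\beta}(\Omega_T)$. Together with \eqref{3.r1}, this controls $p_\sigma$.

Let $\overline\F$ and $f$ be weak limits of $\F_n$ and $f_n$ in $L^{4/3}(\Omega_T)$. Then $f$
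satisfies \eqref{3.f}; we do not need to identify it. We have $\rho_nw_n\rightharpoonup\rho w$ in
$L^2(\Omega_T)$, by \eqref{3.c2} on $\{\rho>0\}$ and by the $L^2$ bound for $\sqrt{\rho_n}w_n$ on
$\{\rho=0\}$. By \eqref{3.c1}--\eqref{3.c3}, the product $\zeta(\rho_n)\F_n$ converges weakly in
$L^1(\Omega_T)$ both to $\zeta(\rho)\overline\F$ and to $\zeta(\rho)\F$. We conclude that
\begin{align}\label{3.lim}
  \pa_t(\rho w)+\diver\overline\F=-f\quad\mbox{in }\mathcal D'(\Omega_T),\qquad
  \overline\F=\rho w\otimes v+p_\sigma\I-\Sigma+\B_m\quad\mbox{a.e.\ on }\{\rho>0\}.
\end{align}
The values of $\overline\F$ on the vacuum set will play no role.

\section{The renormalized formulation}\label{sec.ren}

We call a function $\zeta$ {\em admissible} if $\zeta\in C_c^\infty(0,\infty)$, or if $a\le0$ and
$\zeta$ is smooth and compactly supported in $[0,\infty)$ and constant near zero. For admissible
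$\zeta$, $H\in C_c^\infty(\R^3)$, and $\phi\in C_c^\infty(\Omega_T)$, we define
\begin{align*}
  \mathcal R(\rho,v;\zeta,H)=\int_{\{\rho>0\}}\zeta(\rho)\Big(\rho H(v)(\pa_t\phi+v\cdot\na\phi)
  -H'(v)\cdot(\Sigma\na\phi+\phi\na\rho^\gamma)\Big)dxdt .
\end{align*}

\begin{lemma}\label{lem.ren}
The pair $(\rho,v)$ constructed in Section~\ref{sec.constr} satisfies
\begin{align}\label{4.ren}
  \mathcal R(\rho,v;\zeta,H)=\int_{\{\rho>0\}}\phi\Big\{&\rho\zeta'(\rho)
  \big(\rho H(v)\diver v+H'(v)\cdot\Sigma\na u\big)+\zeta(\rho)\Sigma:(H''(v)\na v)\\
  &+\zeta(\rho)H'(v)\cdot\big(f+\sigma\na(\rho+\rho^{12})\big)\Big\}dxdt .\nonumber
\end{align}
\end{lemma}

\begin{proof}
On any set where $\rho$ lies in a compact subset of $(0,\infty)$, we have $v,\na u\in L^4$ and
$\na v,\Sigma\in L^2$. By \eqref{2.ren}, every $b\in C_c^\infty(0,\infty)$ therefore satisfies
\begin{align}\label{4.b}
  \na b(\rho)\in L^4(\Omega_T),\quad\pa_tb(\rho)\in L^2(\Omega_T),\quad
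  b(\rho)v\in L^4(\Omega_T)\cap L^2(0,T;H^1(\Omega)).
\end{align}
Moreover, \eqref{3.b} holds for such $b$ in the sense of distributions, with a flux in
$L^2(\Omega_T)$.

{\em Step 1: a local equation for $v$.} Let $\zeta\in C_c^\infty(0,\infty)$. Choose
$\xi,\widehat m\in C_c^\infty(0,\infty)$ such that $\xi=1$ near $\supp\zeta$ and $\widehat m=m$ near
$\supp\xi$. Subtracting \eqref{3.b} for $\widehat m$ from \eqref{3.lim} gives
\begin{align*}
  \pa_tU+\diver\widehat\F=-f,\qquad U\in L^2(\Omega_T),\quad\widehat\F\in L^{4/3}(\Omega_T),
\end{align*}
where $U=\rho v$ and $\widehat\F=\rho v\otimes v+p_\sigma\I-\Sigma$ on $\{\rho\in\supp\xi\}$. Let
$b=\xi(\rho)/\rho$. By \eqref{4.b} and mollification, we may multiply this equation by $b$. The
function $V=bU=\xi(\rho)v$ then solves
\begin{align}\label{4.V}
  \pa_tV=\diver(b\Sigma)+N,
\end{align}
where
\begin{align*}
  N=U\pa_tb+\widehat\F\na b-bf-\diver\big(\xi(\rho)v\otimes v+bp_\sigma\I\big).
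\end{align*}
Here $b\Sigma\in L^2(\Omega_T)$ and $N\in L^{4/3}(\Omega_T)$. On $\{\rho\in\supp\zeta\}$, we have
$b=1/\rho$, and \eqref{2.ren} yields
\begin{align*}
  N=-(v\cdot\na)v+\rho^{-1}(\Sigma\na u-\na p_\sigma-f).
\end{align*}

{\em Step 2: the chain rule.} Let $\Phi=\rho\zeta(\rho)\phi$. We mollify \eqref{4.V} in space and
time and multiply by $\Phi H'(V_h)$, where $V_h$ is the mollified function. By \eqref{4.b},
$\Phi H'(V_h)\to\Phi H'(V)$ in $L^4(\Omega_T)\cap L^2(0,T;H^1(\Omega))$ as $h\to0$. Since $V=v$ on
$\{\rho\in\supp\zeta\}$, the limit is
\begin{align*}
  -\int_{\Omega_T}H(v)\pa_t\Phi\,dxdt
  =\int_{\Omega_T}\Big(-\frac{\Sigma}{\rho}:\na\big(\Phi H'(v)\big)+\Phi H'(v)\cdot N\Big)dxdt .
\end{align*}
We insert $N$ and integrate the convective term by parts:
\begin{align*}
  \int_{\Omega_T}H(v)\big(\pa_t\Phi+\diver(\Phi v)\big)dxdt
  =\int_{\Omega_T}\Big(\Sigma:\na\big(\zeta(\rho)\phi H'(v)\big)
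  +\zeta(\rho)\phi H'(v)\cdot(\na p_\sigma+f)\Big)dxdt .
\end{align*}
By \eqref{2.ren},
$\pa_t\Phi+\diver(\Phi v)=\rho\zeta(\rho)(\pa_t\phi+v\cdot\na\phi)-\rho^2\zeta'(\rho)\phi\diver v$.
This proves \eqref{4.ren} for $\zeta\in C_c^\infty(0,\infty)$.

{\em Step 3: $a\le0$ and $\zeta(0)\neq0$.} We apply Step 2 to $\zeta(\rho)(1-\chi(L\rho))$ and let
$L\to\infty$. On $\{0<\rho\le1\}$, we have $W=1$. Using $\beta\le2$ and \eqref{2.Sigma}, we see that
on this set all integrands are bounded, uniformly in $L$, by
\begin{align*}
  C\big(1+\Xi^2+\rho^\beta g+|f|\big).
\end{align*}
This function is integrable by \eqref{3.B1} and \eqref{3.Bs}; this is the purpose of the pressure
term $\sigma\rho$. Dominated convergence finishes the proof.
\end{proof}

\section{Limit $\sigma\to0$}\label{sec.sigma}

Let $(\rho_j,v_j)$ be the solutions for $\sigma=\sigma_j$. They satisfy the hypotheses of
Lemma~\ref{lem.comp}. We denote the limit of a subsequence by $(\rho,v)$. For all admissible $\zeta$,
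\begin{align}\label{5.conv}
  \mathcal R(\rho_j,v_j;\zeta,H)\to\mathcal R(\rho,v;\zeta,H).
\end{align}
Indeed, let $\zeta\in C_c^\infty(0,\infty)$. Then $\zeta(\rho_j)H(v_j)$,
$\zeta(\rho_j)H(v_j)v_j$, and $\zeta(\rho_j)H'(v_j)$ are bounded and converge a.e., while
$\zeta(\rho_j)\Sigma_j$ and $\zeta(\rho_j)\na\rho_j^\gamma$ converge weakly in $L^2(\Omega_T)$. This
gives \eqref{5.conv}. If $a\le0$ and $\zeta(0)\neq0$, we use in addition that, by \eqref{3.B1} and
\eqref{2.Sigma}, the densities below $r\le1$ contribute at most
\begin{align*}
  C(\zeta,H,\phi)\big(r+r^{\beta/2}+r^{(\gamma+1-\beta)/2}\big)
\end{align*}
to $\mathcal R$. This holds uniformly in $j$ and also for the limit.

The last line of \eqref{4.ren} tends to zero. This follows from \eqref{3.f} and from
\begin{align*}
  \sigma_j|\zeta(\rho_j)||\na(\rho_j+\rho_j^{12})|\le C(\zeta)\sigma_j\rho_j^{\beta/2}|\na u_j|,
\end{align*}
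whose $L^2(\Omega_T)$ norm is of order $\sqrt{\sigma_j}$ by \eqref{3.Bs}. The first line of
\eqref{4.ren} is estimated with \eqref{2.Sigma}. If $0\le\zeta\le1$, we obtain
\begin{align}\label{5.est}
  |\mathcal R(\rho,v;\zeta,H)|&\le C\|\phi\|_{L^\infty}\bigg\{\|H''\|_{L^\infty}\sup_{\supp\zeta}W\\
  &\phantom{xx}+\sup_j\int_{\Omega_T}|\rho_j\zeta'(\rho_j)|\big(\|H\|_{L^\infty}\rho_j|\na v_j|
  +\|H'\|_{L^\infty}|\Sigma_j||\na u_j|\big)dxdt\bigg\}.\nonumber
\end{align}

\section{From renormalized to weak solutions}\label{sec.weak}

\subsection{Removing the truncations}

By \eqref{2.Sigma}, \eqref{3.B1}, \eqref{3.B2}, and the Cauchy--Schwarz inequality, each
$(\rho_j,v_j)$ satisfies
\begin{align}\label{6.tail}
  \int_{S_R}\big(W(\rho_j)\rho_j|\na v_j|+|\Sigma_j||\na u_j|\big)dxdt\le CR^{-\eta},
\end{align}
where $S_R$ refers to $\rho_j$. For $R\ge1$, we define
\begin{align*}
  &W_R=W(R), &&\zeta_R(\rho)=\chi(\rho/R) &&\mbox{if }a\le0,\\
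  &W_R=W(1/R), &&\zeta_R(\rho)=\chi(\rho/R')\big(1-\chi(2R\rho)\big),\quad R'=RW_R^{1/\eta}
  &&\mbox{if }a>0.
\end{align*}
These functions are admissible, $|\rho\zeta_R'(\rho)|\le C$, and $W\le CW_R$ on $\supp\zeta_R$. The
set $\{\zeta_R'(\rho_j)\neq0\}$ is contained in $S_R$. On it, we have $W\ge W_R$, except for the
part $\{\rho_j>R'\}$ in the case $a>0$. For that part, we use \eqref{6.tail} with $R'$ and
$(R')^{-\eta}=R^{-\eta}/W_R$. Thus
\begin{align*}
  \int_{\{\zeta_R'(\rho_j)\neq0\}}\rho_j|\na v_j|dxdt\le\frac{CR^{-\eta}}{W_R},\qquad
  \int_{\{\zeta_R'(\rho_j)\neq0\}}|\Sigma_j||\na u_j|dxdt\le CR^{-\eta}.
\end{align*}
Fix $i\in\{1,2,3\}$ and let $H_M(v)=v_i\chi(|v|/M)$, where $v_i$ is the $i$th component of $v$. Then
$|H_M|\le\min\{|v|,2M\}$, $|H_M'|\le C$, and $|H_M''|\le C/M$. Inequality \eqref{5.est} becomes
\begin{align*}
  |\mathcal R(\rho,v;\zeta_R,H_M)|\le C\|\phi\|_{L^\infty}
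  \bigg(\frac{W_R}{M}+\frac{MR^{-\eta}}{W_R}+R^{-\eta}\bigg).
\end{align*}
We choose $M=W_RR^{\eta/2}$. Then $M\to\infty$, and the right-hand side tends to zero as
$R\to\infty$.

The functions $\rho|v|$, $\rho|v|^2$, and $\Sigma$ are integrable. So is $\rho^\gamma\na u$, by
\eqref{3.r1} and $\rho^\gamma|\na u|\le\rho^{\gamma+\beta-1}g+\rho^{\gamma+1-\beta}$. Dominated
convergence therefore gives
\begin{align}\label{6.mom}
  \pa_t(\rho v)+\diver(\rho v\otimes v-\Sigma)+\gamma\rho^\gamma\na u=0
  \quad\mbox{in }\mathcal D'(\Omega_T).
\end{align}

\subsection{Proof of Theorem \ref{thm.ex}}

It remains to check Definition~\ref{def.weak}. For the Galerkin solutions, Lemma~\ref{lem.ent},
conservation of mass, and Poincar\'e's inequality give uniform bounds for the powers of $\rho$ in
the Sobolev spaces listed in (i). In the open range, they also give uniform bounds in the spaces
\eqref{1.extra}. These bounds persist in both limits, because the densities converge a.e.

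Next we identify the derivatives. Take $\zeta_k\in C_c^\infty(0,\infty)$ with $\zeta_k=1$ on
$[1/k,k]$ and $|\zeta_k|+\rho|\zeta_k'|+\rho^2|\zeta_k''|\le C$. We differentiate
$\zeta_k(\rho)\rho^\beta v$ once, $\zeta_k(\rho)\rho^{\alpha+2}$ twice, and $\zeta_k(\rho)\rho^c$
once for $c\in\{\gamma,\theta,\beta-1/2\}$. The derivatives are dominated by constant multiples of
the integrable functions
\begin{align*}
  \rho^\beta|\na v|+|\sqrt\rho v|\rho^{\beta-1/2}|\na u|,\qquad
  \rho^{\alpha+2}(|\na^2u|+g),\qquad\rho^c|\na u|,
\end{align*}
respectively. Letting $k\to\infty$ shows that the distributional derivatives of $\rho^\beta v$,
$\rho^{\alpha+2}$, and $\rho^c$ coincide with the pointwise ones. Hence (i) holds, and (ii) holds
with $\G=\rho^{\beta/2}\na v$. The tensors $\V$ and $\K$ of Definition~\ref{def.weak} add up to
$\Sigma$.

The mass equation \eqref{1.wmass} is part of Lemma~\ref{lem.comp}. By the same lemma, for every
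trigonometric polynomial $\psi$, the function $t\mapsto\int_\Omega\rho v\cdot\psi\,dx$ lies in
$W^{1,q}(0,T)$ and has the initial value $\int_\Omega\rho^0v^0\cdot\psi\,dx$. Together with
\eqref{6.mom}, this proves \eqref{1.wmom} for products of a function of time and a trigonometric
polynomial. The general case follows by density.\qed

\section{Remarks}\label{sec.rem}

\begin{remark}[Failure of the entropy inequality]\rm
Suppose that $J(\rho)<0$, and consider the initial data $\rho(kx)$ and $v=0$ with a large integer
$k$. At $t=0$, the energy dissipation vanishes. In \eqref{1.BD}, the pressure term is of order
$k^2$, while the capillary term is negative and of order $k^4$. So, for $\beta=1$ and
$\alpha\notin[-30/19,1]$, the BD entropy of a smooth solution with these data initially increases,
even after any multiple of the energy is added.
\end{remark}

\begin{remark}[One space dimension]\rm
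In the open range, Sections~\ref{sec.constr}--\ref{sec.weak} use the condition $\alpha>\alpha_*$
only through \eqref{1.coer} and $s>0$. All other steps apply unchanged to functions of one variable.
For these, \eqref{1.coer} holds whenever $2\beta-4<\alpha<2\beta-1$ and $s\neq0$
\cite[Prop.~2.3]{ABS25}. For $\beta=1$, we therefore obtain one-dimensional weak solutions for all
$-2<\alpha<1$. This includes the interval $-2<\alpha<-1$, which is left open in \cite{ABS25}.
\end{remark}

\begin{remark}[What is not proved]\label{rem.open}\rm
Theorem~\ref{thm.ineq} shows that the range for $\beta=1$ is optimal for the BD entropy. It does not
rule out weak solutions for other $\alpha$, and we have not been able to construct them in three
dimensions. For nonlinear viscosities, Theorem~\ref{thm.ex} covers the entire dissipative range if
$2/3<\beta\le1.18$, but it omits the dissipative pairs with $\alpha\le3\beta-5$ or $\beta>2$. The
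condition $\alpha>3\beta-5$ yields the decay \eqref{6.tail} near vacuum, and $\beta\le2$ is needed
in Step~3 of Lemma~\ref{lem.ren}. Finally, the scheme gives the bounds \eqref{3.B1} through a
combination of energy and BD entropy. As in the existence theorem of \cite{JuPh26}, a separate
energy inequality is not part of the statement.
\end{remark}

\end{document}
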